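\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\uK}{\underline K}
\newcommand{\ut}{\underline\theta}
\newcommand{\fr}{\mathsf f}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Canonical coordinates for gravity on a lightlike boundary}
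\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the reduced phase space of vacuum General Relativity, in the coframe formalism and in every dimension $N\geq4$, on a lightlike hypersurface bounded by two closed cuts. It is globally symplectomorphic to a cotangent bundle, restricted only by the positivity of the area elements of the two cuts. No symmetry, smallness or sign of the expansion is assumed. The symplectomorphism is constructed by solving two wave map problems in $1+1$ dimensions for each generator. It is equivariant under the corner symmetries, and it extends off shell so that the Raychaudhuri and Damour constraints become momenta conjugate to a parametrization of the hypersurface. As a consequence, the radiative sector of the full theory is symplectomorphic to that of the linearized theory. We also obtain global unconstrained canonical coordinates for the data on two intersecting lightlike hypersurfaces.
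\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a lightlike hypersurface, the constraints of General Relativity (GR) are ordinary differential equations along the generators. They can therefore be solved: since the work of Sachs \cite{Sac62} it has been known that the conformal metric of the cuts, together with a few fields on a single cut, provides free initial data. This is the reason to hope for a Hamiltonian theory of gravity without constraints. The obstacle is the symplectic form, which in terms of the free data is neither linear nor local.

In the Palatini--Cartan (PC) formalism, Canepa, Cattaneo and Tecchiolli \cite{CCT21} found the constraints on a lightlike boundary and separated the first class from the second class ones. They concluded that in dimension $N$ the reduced phase space has $N(N-3)/2$ local degrees of freedom (see also \cite{AS15}). More is known in the metric formalism for $N=4$. Reisenberger \cite{Rei08,Rei18} computed the Poisson brackets of free data on two intersecting lightlike hypersurfaces along which the area is monotonic. Ciambelli, Freidel and Leigh \cite{CFL26} computed the brackets before the constraints are imposed. Hrytseniak, Mrini, Riello and Schiavina \cite{HMRS26} carried out the reduction on a segment with two corners. Where a two-point problem for the Raychaudhuri equation is solvable, they obtain a weakly symplectic manifold in which a corner sector of cotangent type is coupled to a non-linear, non-local radiative sector.

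These works leave open whether this symplectic manifold has canonical coordinates. No general theorem provides them, even locally, because Darboux's theorem fails for weak symplectic forms \cite{Mar72}. The question matters for quantization, which requires a polarization of the boundary phase space. The closest result we know of is due to Fuchs and Reisenberger \cite{FR17}. They observed that the brackets on one generator are those of cylindrically symmetric gravity. Under monotonicity and regularity assumptions, they used its integrability to map part of the data to the quadratic Poisson algebra of Korotkin and Samtleben \cite{KS98}. Canonical transformations to free fields had been given earlier for symmetry-reduced models \cite{Kuc71,CMN98}.

In this paper we answer the question for the full vacuum theory, in every dimension $N\geq4$ and for every cosmological constant. We prove that the reduced phase space on a lightlike segment is the part of a cotangent bundle on which the two corner area elements are positive (Theorem \ref{thm:main}). The identification is global. It covers non-expanding horizons and generators on which the expansion changes sign. The same holds for two intersecting lightlike hypersurfaces (Theorem \ref{thm:double}), which is the setting of the characteristic initial value problem.

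The construction also works before the constraints tangent to the hypersurface are imposed, and it turns them into momenta (Theorem \ref{thm:offshell}). This is a lightlike version of the decomposition of gravity into embedding variables and true degrees of freedom proposed by Kucha\v r \cite{Kuc72}. On closed spacelike hypersurfaces such a decomposition cannot exist globally \cite{Tor92}.

Several ingredients are taken from earlier work. The symplectic potential of a lightlike hypersurface is known in metric variables \cite{PCMP16,HF17}, and the corner pairs appear in \cite{Rei08,Rei18,HMRS26}. Our parameter on the generators is a modification of the dressing time of \cite{CFL24}. The relation between a generator and a two-dimensional sigma model comes from \cite{FR17}, and the global solvability of wave maps in $1+1$ dimensions is classical \cite{Poh76,Gu80}. The main new ingredient is Proposition \ref{prop:decouple}, a canonical transformation that removes the coupling between the area and the conformal metric and commutes with reparametrizations.

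\subsection{Structure of the paper}
The rest of this Introduction fixes the setting and explains the construction. Section \ref{sec:technical} contains the results on a single generator. In Section \ref{sec:known} we express the constraints and the boundary one-form in adapted variables. The main theorems are proved in Sections \ref{sec:reduced} and \ref{sec:double}. Appendix \ref{sec:linear} compares the result with the linearized theory, and Appendix \ref{sec:proofs} contains the longer proofs.

\subsection{Palatini--Cartan formalism}
Put $n=N-2$ and $I=[0,1]$. Let $S$ be a closed oriented $n$-manifold and let $\Sigma=I\times S$, with corners $S_0=\{0\}\times S$ and $S_1=\{1\}\times S$. Let $\V\to\Sigma$ be an oriented and time-oriented vector bundle of rank $N$ with a Lorentzian metric $\eta$ of signature $(-,+,\dots,+)$. Bivectors act on $\V$ by $(a\wedge b)c=\eta(b,c)a-\eta(a,c)b$.

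The boundary fields are an injective bundle map $e\colon T\Sigma\to\V$ and a metric connection $\omega$, whose covariant derivative we also write as $\nabla$. The construction of Kijowski and Tulczyjew \cite{KT79}, applied to the PC action as in \cite{CCT21}, gives the forms
\begin{equation}\label{e:alpha}
\alpha=\frac1{n!}\int_\Sigma e^n\,\delta\omega,\qquad \varpi=\delta\alpha
\end{equation}
on the space of fields. The constraints are
\begin{equation}\label{e:constraints}
d_\omega e=0,\qquad \mathcal E:=\frac1{(n-1)!}e^{n-1}F_\omega-\frac{\Lambda}{(n+1)!}e^{n+1}=0 .
\end{equation}

\begin{definition}
A \emph{ruling} of $e$ is an orientation preserving diffeomorphism $\varphi\colon I\times S\to\Sigma$, mapping $\{i\}\times S$ to $S_i$, such that $\varphi_*\partial_u$ spans the kernel of $e^*\eta$ and $e(\varphi_*\partial_u)$ is future pointing. Here $u$ is the coordinate on $I$. We call $e$ \emph{lightlike} if it has a ruling.
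\end{definition}

Given a ruling, we pull all fields back by it and write
\[
\ell=e(\partial_u),\qquad e_i=e(\partial_i),\qquad q_{ij}=\eta(e_i,e_j),
\]
where $i,j$ refer to coordinates on $S$. Let $k$ be the null section of $\V$ orthogonal to the $e_i$ with $\eta(k,\ell)=-1$. We fix the orientation class of $e$ by asking that $(\ell,k,e_1,\dots,e_n)$ be positive.

Let $\F$ be the space of pairs $(e,\omega)$ with $e$ lightlike and $d_\omega e=0$, and let $\C\subset\F$ be the subset where $\mathcal E=0$. We assume that $\F$ is not empty, which is a condition on the topology of $\V$. All fields are smooth up to the corners. A map between spaces of fields is called smooth if it sends smooth families to smooth families; for Fr\'echet manifolds this is the usual notion \cite{KM97}.

An \emph{automorphism} of $\V$ will always preserve $\eta$ and both orientations, and cover an orientation preserving diffeomorphism of $\Sigma$ that maps each corner to itself.

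\begin{definition}\label{def:gauge}
Two points of $\C$ are \emph{gauge equivalent} if they are related by the following operations:
\begin{enumerate}
\item an automorphism of $\V$ that covers the identity on $\partial\Sigma$ and fixes every vector of the normal planes $e(T\partial\Sigma)^\perp$;
\item a change of $\omega$, at fixed $e$, that does not change $\nabla\ell$.
\end{enumerate}
The \emph{reduced phase space} $\underline\C$ is the set of equivalence classes.
\end{definition}

We will prove that the infinitesimal gauge transformations are exactly the kernel of $\varpi$ on $\C$, so this is the reduction dictated by the symplectic structure.

\begin{remark}
The setting differs from that of \cite{CCT21} in two respects. The hypersurface has corners, and the forms \eqref{e:alpha} are restricted to fields for which it is lightlike. Both choices agree with \cite{HMRS26}, where the analogue of $\underline\C$ is called the first-stage reduced phase space. The existence of a ruling excludes caustics.
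\end{remark}

\subsection{Overview}
Write $q=\rho^{2/n}\gamma$, where $\rho=\sqrt{\det q}$ is the area density and $\gamma$ is unimodular. On each generator, $\gamma$ is a path in the symmetric space $SL(n)/SO(n)$, which has dimension $N(N-3)/2$. Up to corner terms, a generator contributes
\[
\int_0^1\big(\rho\,\delta\mu+\rho\ip{\gamma'}{\delta\gamma}\big)\,du
\]
to $\alpha$. Here a prime denotes $\partial_u$, and $\mu$ is a combination of the inaffinity and the expansion. The Raychaudhuri constraint reads $\rho''-\mu\rho'+\rho|\gamma'|^2=0$.

There are two difficulties. The weight $\rho$ in the one-form depends non-locally on $\gamma$ once the constraint is solved, and the space in which $\gamma$ takes its values is curved. We remove them one at a time, each by means of an auxiliary wave map on a triangle.

The first wave map replaces $(\mu,\gamma)$ by variables $(\tm,\tg)$ for which the weight is the constant $\rho_0=\rho(0)$. Since this step commutes with reparametrizations, we can then choose the parameter so that $\tm=0$. The constraint now says that $\rho$ is concave with prescribed second derivative. It has a positive solution for every $\tg$ and all positive end values.

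The second wave map takes $\tg$ as characteristic data and returns Cauchy data $(Q,P)$, which are canonically conjugate. Table \ref{t:steps} lists the steps.

\begin{table}[ht]
\centering
\def\arraystretch{1.5}
\begin{tabular}{|l||c|c|}
\hline
 & One-form & Raychaudhuri constraint\\
\hline\hline
Any ruling & $\rho\,\delta\mu+\rho\ip{\gamma'}{\delta\gamma}$ & $\rho''-\mu\rho'+\rho|\gamma'|^2$\\
\hline
First wave map & $\rho\,\delta\tm+\rho_0\ip{\tg'}{\delta\tg}$ & $\rho''-\tm\rho'+\rho_0|\tg'|^2$\\
\hline
Ruling with $\tm=0$ & $\rho_0\ip{\tg'}{\delta\tg}$ & $\rho''+\rho_0|\tg'|^2$\\
\hline
Second wave map & $\ip{P}{\delta Q}$ & $\rho''+\frac1{4\rho_0}|2P+\rho_0Q'|^2$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The construction on one generator, up to corner terms}\label{t:steps}
\end{table}

\section{Technical results}\label{sec:technical}

In this section $X$ is $\mathbb R^d$ with a complete Riemannian metric $\ip\cdot\cdot$, and $D$ is its Levi-Civita derivative. Let $\rho$ be a smooth positive function on $I$, with $\rho_0=\rho(0)$. On the triangle
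\[
\Delta=\{(u,v):0\le u\le v\le1\}
\]
we consider maps $Z\colon\Delta\to X$ that solve
\begin{equation}\label{e:wave}
2\rho(u)\,D_uZ_v+\rho'(u)\,Z_v=0 .
\end{equation}
Subscripts on $Z$ denote partial derivatives. For constant $\rho$ this is the wave map equation in null coordinates.

\begin{lemma}\label{lem:wave}
Equation \eqref{e:wave} has a unique smooth solution on all of $\Delta$ for each of the following sets of smooth data:
\begin{enumerate}
\item[(a)] $Z(0,\cdot)$, with the condition $Z_u=Z_v$ on the diagonal $u=v$;
\item[(b)] $Z(\cdot,1)$, with the condition $Z_u=Z_v$ on the diagonal;
\item[(c)] for $\rho=1$, the paths $Z(0,\cdot)$ and $Z(\cdot,1)$, agreeing at $(0,1)$;
\item[(d)] for $\rho=1$, the values of $Z$ and of $Z_v-Z_u$ on the diagonal.
\end{enumerate}
The solution depends smoothly on the data and on $\rho$.
\end{lemma}

The proof is in Appendix \ref{sec:proofs}. For a solution of \eqref{e:wave} we define
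\begin{equation}\label{e:m}
m(u)=\int_u^1\ip{Z_u}{Z_v}(u,v)\,dv .
\end{equation}

\begin{lemma}\label{lem:identities}
Every solution of \eqref{e:wave} satisfies
\begin{equation}\label{e:transport}
\partial_u\big(\rho|Z_v|^2\big)=0,\qquad \partial_v\big(\rho|Z_u|^2\big)=-\rho'\ip{Z_u}{Z_v}.
\end{equation}
For every smooth family of solutions, in which $\rho$ may vary too,
\begin{multline}\label{e:green}
\int_0^1\rho\,\delta m\,du=\int_0^1\rho\ip{Z_u}{\delta Z}\big|_{v=1}du-\rho_0\int_0^1\ip{Z_v}{\delta Z}\big|_{u=0}dv\\
+\int_0^1\rho\ip{Z_v-Z_u}{\delta Z}\big|_{u=v=s}\,ds .
\end{multline}
\end{lemma}

\begin{proof}
Recall that $D_uZ_v=D_vZ_u$. The scalar products of \eqref{e:wave} with $Z_v$ and with $Z_u$ give \eqref{e:transport}. Next, $\delta\ip{Z_u}{Z_v}=\ip{D_u\delta Z}{Z_v}+\ip{Z_u}{D_v\delta Z}$, so
\[
\partial_u\big(\rho\ip{Z_v}{\delta Z}\big)+\partial_v\big(\rho\ip{Z_u}{\delta Z}\big)
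=\rho\,\delta\ip{Z_u}{Z_v}+\ip{2\rho D_uZ_v+\rho'Z_v}{\delta Z}.
\]
The last term vanishes. Integration over $\Delta$ gives \eqref{e:green}.
\end{proof}

\subsection{Results for the Raychaudhuri constraint}
Consider triples $(\rho,\mu,\gamma)$, with $\rho$ as above, $\mu$ a function on $I$ and $\gamma$ a path in $X$. An increasing diffeomorphism $f$ of $I$ acts on them by
\begin{equation}\label{e:reparam}
(\rho,\mu,\gamma)\longmapsto\big(\rho\circ f,\ f'\cdot(\mu\circ f)+f''/f',\ \gamma\circ f\big).
\end{equation}
Let $Z$ be the solution of problem (b) with $Z(\cdot,1)=\gamma$, and put
\begin{equation}\label{e:tilde}
\tg=Z(0,\cdot),\qquad \tm=\mu+m .
\end{equation}

\begin{proposition}\label{prop:decouple}
The map $(\rho,\mu,\gamma)\mapsto(\rho,\tm,\tg)$ is a diffeomorphism of the space of triples, and it commutes with \eqref{e:reparam}. It satisfies $\tg(1)=\gamma(0)$ and
\begin{align}
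\int_0^1\big(\rho\,\delta\mu+\rho\ip{\gamma'}{\delta\gamma}\big)du&=\int_0^1\big(\rho\,\delta\tm+\rho_0\ip{\tg'}{\delta\tg}\big)du,\label{e:dec1}\\
\rho''-\mu\rho'+\rho|\gamma'|^2&=\rho''-\tm\rho'+\rho_0|\tg'|^2.\label{e:dec2}
\end{align}
\end{proposition}

\begin{proof}
Given $(\rho,\tm,\tg)$, solve problem (a) with $Z(0,\cdot)=\tg$ and set $\gamma=Z(\cdot,1)$ and $\mu=\tm-m$. By Lemma \ref{lem:wave} this is a smooth inverse. Both $\tg(1)$ and $\gamma(0)$ equal $Z(0,1)$.

The map $Z(f(u),f(v))$ solves \eqref{e:wave} with weight $\rho\circ f$ and satisfies the condition on the diagonal. Its function \eqref{e:m} is $f'\cdot(m\circ f)$. Uniqueness then gives the equivariance.

The diagonal term in \eqref{e:green} vanishes, and what remains is \eqref{e:dec1}. Finally, integrate the second equation of \eqref{e:transport} from $v=u$ to $v=1$, and then use the condition on the diagonal and the first equation:
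\[
\rho|\gamma'|^2(u)+\rho'm(u)=\rho(u)|Z_u(u,u)|^2=\rho(u)|Z_v(u,u)|^2=\rho_0|\tg'(u)|^2 .
\]
This is \eqref{e:dec2}.
\end{proof}

\begin{remark}
If $X$ is Euclidean, as it effectively is for diagonal conformal metrics, the transformation is elementary. With $r=\sqrt{\rho_0/\rho}$ one finds
\[
\gamma(u)=\tg(0)+2\int_0^u r\,\tg'\,ds+r(u)\big(\tg(1)-\tg(u)\big).
\]
\end{remark}

\subsection{Results for the polarization}
Now let $\rho=1$. Given two paths $\gamma_L,\gamma_R$ with $\gamma_L(1)=\gamma_R(1)$, let $Z$ solve problem (c) with $Z(0,s)=\gamma_L(s)$ and $Z(1-s,1)=\gamma_R(s)$. Put
\begin{equation}\label{e:QV}
Q(s)=Z(s,s),\qquad V(s)=(Z_v-Z_u)(s,s),\qquad \A=\int_\Delta\ip{Z_u}{Z_v}\,du\,dv .
\end{equation}
We call $(Q,V)$ \emph{symmetric} if $Q(1-s)=Q(s)$ and $V(1-s)=V(s)$.

\begin{proposition}\label{prop:cauchy}
The map $(\gamma_L,\gamma_R)\mapsto(Q,V)$ is a diffeomorphism onto the space of all smooth paths $Q$ with a smooth vector field $V$ along them. The pair $(Q,V)$ is symmetric if and only if $\gamma_L=\gamma_R$. Moreover
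\begin{gather}
\int_0^1\big(\ip{\gamma_L'}{\delta\gamma_L}+\ip{\gamma_R'}{\delta\gamma_R}\big)ds=\int_0^1\ip V{\delta Q}\,ds-\delta\A,\label{e:cau1}\\
|\gamma_L'(s)|=\tfrac12|V+Q'|(s),\qquad |\gamma_R'(s)|=\tfrac12|V-Q'|(1-s).\label{e:cau2}
\end{gather}
\end{proposition}

\begin{proof}
The inverse is given by problem (d). Replacing $Z(u,v)$ by $Z(1-v,1-u)$ preserves the equation, exchanges $\gamma_L$ and $\gamma_R$, and replaces $(Q,V)(s)$ by $(Q,V)(1-s)$. This proves the second statement. Equation \eqref{e:cau1} is \eqref{e:green} for $\rho=1$. By \eqref{e:transport}, $|Z_v|$ depends only on $v$ and $|Z_u|$ only on $u$. On the diagonal $2Z_v=Q'+V$ and $2Z_u=Q'-V$, which gives \eqref{e:cau2}.
\end{proof}

Let $\mathcal X\to S$ be the bundle of unimodular metrics, with the fibre metric
\[
\ip ab_\gamma=\tfrac14\tr(\gamma^{-1}a\gamma^{-1}b).
\]
Its fibre $SL(n)/SO(n)$ is complete, and the exponential map identifies it with $\mathbb R^d$ for $d=N(N-3)/2$. We will apply both propositions in each fibre, with $\rho$ a path of positive densities. This is meaningful because \eqref{e:wave} is invariant under isometries of $X$ and under constant rescalings of $\rho$. The results are smooth on $S$ by the last statement of Lemma \ref{lem:wave}.

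\section{Boundary structure and known results}\label{sec:known}

The formulas of this section are known in the metric formalism; see \cite{PCMP16,HF17,CFL24}. We derive them from \eqref{e:alpha} and \eqref{e:constraints} because we need the exact corner terms.

Fix a ruling. Let $\D$ be the Levi-Civita derivative of $q$ on the cuts of constant $u$, with Christoffel symbols $\Gamma$ and scalar curvature $\mathrm{Scal}$. Indices are raised with $q$. Put
\[
K_{ij}=\tfrac12q_{ij}',\qquad \theta=K_i{}^i=\rho'/\rho .
\]

\begin{lemma}\label{lem:connection}
The metric connections with $d_\omega e=0$ are given by
\begin{equation}\label{e:connection}
\begin{aligned}
\nabla_u\ell&=\kappa\ell, & \nabla_i\ell&=\nabla_ue_i=w_i\ell+K_i{}^je_j,\\
\nabla_uk&=-\kappa k+w^ie_i, & \nabla_ik&=-w_ik+\uK_i{}^je_j,\\
&& \nabla_ie_j&=\Gamma_{ij}^me_m+K_{ij}k+\uK_{ij}\ell,
\end{aligned}
\end{equation}
where the function $\kappa$, the covector $w$ and the symmetric tensor $\uK$ are arbitrary.
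\end{lemma}

\begin{proof}
The equation $d_\omega e=0$ says that $\nabla_ue_i=\nabla_i\ell$ and $\nabla_ie_j=\nabla_je_i$. Since $\ell$ is null, $\nabla\ell$ is orthogonal to $\ell$, and so $\eta(\nabla_u\ell,e_i)=-\eta(\ell,\nabla_i\ell)=0$. The tensor $\eta(\nabla_i\ell,e_j)=-\eta(\ell,\nabla_ie_j)$ is symmetric and equals $\eta(\nabla_ue_i,e_j)$, hence it is $K_{ij}$. The Koszul formula gives the part of $\nabla_ie_j$ along the $e_m$. The remaining formulas follow from $\nabla\eta=0$. Conversely, \eqref{e:connection} defines a metric connection with $d_\omega e=0$.
\end{proof}

We put
\[
\mu=\kappa+\tfrac{n-1}n\theta,\qquad \ut=\uK_i{}^i .
\]
If $a$ is a one-form with values in $\bigwedge^2\V$, then $a(Y)\ell$ lies in $\ell^\perp=e(T\Sigma)$. We can therefore define
\[
\Tr a=\tr\big(Y\mapsto e^{-1}(a(Y)\ell)\big),\qquad \Pi(\xi)=-\rho\Tr(\iota_\xi F_\omega).
\]

\begin{lemma}\label{lem:constraints}
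Up to an overall sign, which we fix once and for all,
\begin{equation}\label{e:alphatrace}
\alpha=\int_S\int_0^1\rho\Tr(\delta\omega)\,du .
\end{equation}
On $\F$ the components of $\Pi$ are the Raychaudhuri and Damour constraints
\begin{align}
\Pi_u&=-\big(\rho''-\mu\rho'+\rho|\gamma'|^2\big),\label{e:ray}\\
\Pi_i&=(\rho w_i)'+\rho\big(\D_jK_i{}^j-\partial_i(\kappa+\theta)\big).\label{e:dam}
\end{align}
The equation $\mathcal E=0$ is equivalent to $\Pi=0$ together with
\begin{equation}\label{e:cross}
\ut'+(\kappa+\theta)\ut=\D_iw^i+|w|^2-\tfrac12\mathrm{Scal}+\Lambda .
\end{equation}
\end{lemma}

Consider now a smooth family of fields with a smooth family of rulings. The variations of $\rho,\mu,\gamma$ are taken at fixed $(u,x)$. Let $\xi=\varphi_*^{-1}\delta\varphi$, and let $\nabla_\delta\ell$ be the variation of $\ell$ at a fixed point of $\Sigma$ plus $\nabla_\xi\ell$. We write $|S_i|$ for the area of $S_i$.

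\begin{lemma}\label{lem:potential}
On $\F$,
\begin{multline}\label{e:potential}
\alpha=\int_S\int_0^1\Big(\Pi(\xi)+\rho\,\delta\mu+\rho\ip{\gamma'}{\delta\gamma}\Big)du\\
+\Big[\int_S\rho\,\eta(k,\nabla_\delta\ell)\Big]_{u=0}^{u=1}+\frac1n\,\delta\big(|S_1|-|S_0|\big).
\end{multline}
\end{lemma}

The proofs of these two lemmas are in Appendix \ref{sec:proofs}.

\section{The reduced phase space}\label{sec:reduced}

\subsection{Fixing a ruling}
In any ruling, \eqref{e:tilde} defines fields $\tm$ and $\tg$ on $I\times S$.

\begin{lemma}\label{lem:ruling}
Every $(e,\omega)\in\F$ has a unique ruling with $\varphi(0,x)=(0,x)$ and $\tm=0$. It depends smoothly on $(e,\omega)$.
\end{lemma}

\begin{proof}
Integrating a vector field that spans the kernel of $e^*\eta$, and rescaling the parameter, gives a ruling with $\varphi(0,x)=(0,x)$. This can be done smoothly in families, since the generators are transverse to both corners. Any other such ruling is obtained by composing with a map $(u,x)\mapsto(f_x(u),x)$. This replaces $\ell$ by $f'\ell$, and by \eqref{e:connection} it acts on $(\rho,\mu,\gamma)$ as in \eqref{e:reparam}. By Proposition \ref{prop:decouple} it acts on $\tm$ in the same way. Hence the new $\tm$ vanishes if and only if the new parameter $U=f^{-1}$ satisfies $U''=\tm U'$. This equation has exactly one solution with $U(0)=0$ and $U(1)=1$, namely
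\[
U(u)=\frac{\int_0^u\exp\big(\int_0^s\tm\big)ds}{\int_0^1\exp\big(\int_0^s\tm\big)ds}.
\]
It is smooth in all variables and has $U'>0$.
\end{proof}

We call this the \emph{canonical ruling} and use it for the rest of the section. Let $\psi$ be the diffeomorphism of $S$ given by $\varphi(1,x)=(1,\psi(x))$, and put
\[
\rho_0=\rho|_{u=0},\qquad\rho_1=\rho|_{u=1},\qquad j=-\rho\,w|_{u=1}.
\]

To separate the metric from the Lorentz frame, fix a Riemannian metric $\bar q$ on $S$. The map $E=e|_{TS}\circ(\bar q^{-1}q)^{-1/2}$ is isometric for $\bar q$. Thus $\fr=(\ell,k,E)$ is an isometric bundle isomorphism
\[
\fr\colon\mathbb R^{1,1}\oplus(TS,\bar q)\longrightarrow\V
\]
that covers $\varphi\colon I\times S\to\Sigma$ and preserves the orientations. We call any such isomorphism a \emph{framing}. A coframe with a ruling is the same thing as a framing together with an arbitrary path of metrics $q$.

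Let $G(u,s)=\min(u,s)\,(1-\max(u,s))$ be the Green function of $-\partial_u^2$ on $I$ with Dirichlet conditions.

\begin{proposition}\label{prop:free}
The map $(e,\omega)\mapsto(\fr,\tg,\rho_0,\rho_1,j,\Pi,\uK)$ is a diffeomorphism from $\F$ onto the set of all such tuples for which $\varphi(0,x)=(0,x)$ and
\begin{equation}\label{e:rho}
\rho(u)=(1-u)\rho_0+u\rho_1+\int_0^1G(u,s)\big(\rho_0|\tg'|^2+\Pi_u\big)(s)\,ds
\end{equation}
is positive on $I\times S$. The space $\C$ is freely parametrized by a framing with $\varphi(0,x)=(0,x)$, by $\tg$, $\rho_0>0$, $\rho_1>0$ and $j$, by the traceless part of $\uK$, and by $\ut|_{u=0}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:connection}, a point of $\F$ with a ruling is the same as an arbitrary tuple $(\fr,\rho,\mu,\gamma,w,\uK)$ with $\rho>0$. By Proposition \ref{prop:decouple} we may replace $(\mu,\gamma)$ by $(\tm,\tg)$. By Lemma \ref{lem:ruling}, points of $\F$ then correspond bijectively to the tuples with $\tm=0$ and $\varphi(0,x)=(0,x)$.

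For these tuples, \eqref{e:ray} and \eqref{e:dec2} give $-\rho''=\rho_0|\tg'|^2+\Pi_u$, which is equivalent to \eqref{e:rho}. So $\rho$ may be replaced by $(\rho_0,\rho_1,\Pi_u)$. Once $q$ and $\kappa$ are known, \eqref{e:dam} lets us replace $w$ by $(j,\Pi_i)$. Each of these steps is smooth and has a smooth inverse.

On $\C$ we have $\Pi=0$. Since $G\ge0$, the right-hand side of \eqref{e:rho} is then positive for every $\tg$ and all positive $\rho_0,\rho_1$. The remaining constraint \eqref{e:cross} is a linear ordinary differential equation for $\ut$, and it determines $\ut$ from its initial value.
\end{proof}

In particular $\F$ and $\C$ are Fr\'echet manifolds.

\subsection{Canonical coordinates}
Let $\mathcal R$ be the space of smooth paths $s\mapsto Q(s)$, $s\in I$, of sections of $\mathcal X$, and let $\mathcal R^{\rm sym}$ be the subspace where $Q(1-s)=Q(s)$. Let $\mathcal N_i$ be the space of future null sections of $\V$ over $S_i$. The configuration space is
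\[
\Q=\mathcal R^{\rm sym}\times\mathcal N_0\times\mathcal N_1\times\Diff(S),
\]
with points $(Q,\ell_0,\ell_1,\psi)$. By $T^*\Q$ we mean the bundle of smooth momenta $(P,p_0,p_1,j)$, all of which are densities on $S$. Here $P$ is a vector field along $Q$ with $P(1-s)=P(s)$, $p_i$ is a linear form on the tangent space $\ell_i^\perp$ of the null cone, and $j$ is a covector on $S$. The canonical forms are
\begin{equation}\label{e:Theta}
\Theta=\int_S\int_0^1\ip P{\delta Q}\,ds+\int_{S_0}p_0(\delta\ell_0)+\int_{S_1}p_1(\delta\ell_1)+\int_Sj(\psi_*^{-1}\delta\psi)
\end{equation}
and $\Omega=\delta\Theta$. The form $\Omega$ is weakly non-degenerate, as one sees by testing first against variations of the momenta and then against variations of the positions. Let $T^*_+\Q$ be the open subset on which
\[
p_0(\ell_0)>0,\qquad p_1(\ell_1)<0 .
\]

We now define a map $\Phi\colon\F\to T^*_+\Q$. Apply Proposition \ref{prop:cauchy} to $\gamma_L=\gamma_R=\tg$. This gives a symmetric pair $(Q,V)$ and a function $\A$ on $S$. Keep $\psi$ and $j$ as above, and set
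\begin{equation}\label{e:Phi}
\begin{aligned}
P&=\tfrac12\rho_0V,\\
\ell_0&=\exp(-\A/2)\,\ell|_{S_0}, & p_0&=-\rho_0\exp(\A/2)\,\eta(k|_{S_0},\cdot),\\
\ell_1&=\ell|_{S_1}, & p_1&=(\psi_*\rho_1)\,\eta(k|_{S_1},\cdot).
\end{aligned}
\end{equation}
Note that $p_0(\ell_0)$ and $-p_1(\ell_1)$ are the area densities of the two corners.

\begin{lemma}\label{lem:change}
The formulas \eqref{e:Phi} define a diffeomorphism onto $T^*_+\Q$ from the space of tuples
\begin{equation}\label{e:tuple}
\big(\tg,\ \rho_0,\ \rho_1,\ j,\ \psi,\ (\ell,k)|_{\partial\Sigma}\big).
\end{equation}
Here $\rho_0,\rho_1>0$, and $(\ell,k)$ is any pair of future null sections with $\eta(\ell,k)=-1$.
\end{lemma}

\begin{proof}
The dual of $\ell^\perp$ is $\V/\mathbb R\ell$. Each class $[k]$ with $\eta(k,\ell)=-1$ has exactly one null representative, namely $k+\frac12\eta(k,k)\ell$. Therefore $(\ell_0,p_0)$ determines $\rho_0$ and the rescaled null pair on $S_0$, while $(\ell_1,p_1,\psi)$ determines $\rho_1$ and the null pair on $S_1$. All values with the stated signs occur. Then $V=2P/\rho_0$, and Proposition \ref{prop:cauchy} gives $\tg$ and $\A$. Finally we undo the rescaling on $S_0$.
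\end{proof}

\begin{theorem}\label{thm:offshell}
On $\F$, with $\varphi$ the canonical ruling,
\begin{equation}\label{e:normal}
\alpha=\int_S\int_0^1\Pi(\varphi_*^{-1}\delta\varphi)\,du+\Phi^*\Theta+\frac1n\,\delta\big(|S_1|-|S_0|\big).
\end{equation}
\end{theorem}

Thus the Raychaudhuri and Damour constraints are the momenta conjugate to $\varphi$. By Proposition \ref{prop:free} and Lemma \ref{lem:change}, the variables in \eqref{e:normal} are independent, except that $\psi$ is the boundary value of $\varphi$ and that \eqref{e:rho} must be positive.

\begin{proof}
We evaluate \eqref{e:potential} in the canonical ruling. Since $\tm$ vanishes identically, \eqref{e:dec1} and \eqref{e:cau1} give
\[
\int_0^1\big(\rho\,\delta\mu+\rho\ip{\gamma'}{\delta\gamma}\big)du=\rho_0\int_0^1\ip{\tg'}{\delta\tg}\,du=\int_0^1\ip P{\delta Q}\,ds-\tfrac12\rho_0\,\delta\A .
\]
At $u=0$ we have $\xi=0$, so the corner term is $-\rho_0\,\eta(k,\delta\ell)$. By \eqref{e:Phi},
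\[
-\rho_0\,\eta(k,\delta\ell)-\tfrac12\rho_0\,\delta\A=p_0(\delta\ell_0).
\]
At $u=1$ we have $\xi=\psi_*^{-1}\delta\psi$, and $\eta(k,\nabla_\xi\ell)=-w(\xi)$ by \eqref{e:connection}. The corner term there is therefore $\int_{S_1}p_1(\delta\ell_1)+\int_Sj(\psi_*^{-1}\delta\psi)$. The sum of these contributions is \eqref{e:Theta}.
\end{proof}

An automorphism $g$ of $\V$ that covers $f_0$ on $S_0$ and $f_1$ on $S_1$ acts on $\Q$ by
\begin{equation}\label{e:action}
(Q,\ell_0,\ell_1,\psi)\longmapsto\big(f_{0*}Q,\ g_*\ell_0,\ g_*\ell_1,\ f_1\psi f_0^{-1}\big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $N\geq4$ and $\Lambda\in\mathbb R$. The restriction of $\Phi$ to $\C$ has the following properties.
\begin{enumerate}
\item[(i)] $\varpi=\Phi^*\Omega$.
\item[(ii)] Its image is $T^*_+\Q'$, where $\Q'$ is a union of connected components of $\Q$. Every smooth family in the image, parametrized by a ball, lifts to $\C$ through any given point above its centre.
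\item[(iii)] Its fibres are the gauge equivalence classes. The kernel of $\varpi$ on $\C$ equals $\ker d\Phi$ and consists of the infinitesimal gauge transformations.
\item[(iv)] It intertwines the action of the automorphisms of $\V$ with the cotangent lift of \eqref{e:action}.
\item[(v)] In the canonical ruling, the area density is
\[
\rho(u)=(1-u)\rho_0+u\rho_1+\frac1{4\rho_0}\int_0^1G(u,s)\,|2P+\rho_0Q'|^2(s)\,ds .
\]
\end{enumerate}
In particular, $\Phi$ induces a symplectomorphism $\underline\C\cong T^*_+\Q'$.
\end{theorem}

\begin{proof}
Statement (i) follows by applying $\delta$ to \eqref{e:normal} with $\Pi=0$. Statement (v) follows from \eqref{e:rho} and \eqref{e:cau2}.

(ii) Let $y_b$ be a smooth family in $T^*_+\Q$, with $b$ in a ball centred at $0$, and let $y_0=\Phi(e,\omega)$. By Lemma \ref{lem:change}, $y_b$ is a family of tuples \eqref{e:tuple}. We keep $\ut|_{u=0}$ fixed, and as traceless part of $\uK$ we take the projection of the original one with respect to the new metric. By Proposition \ref{prop:free} it remains to extend the framing $\fr_0$ of $(e,\omega)$ to a family with the prescribed $\psi_b$ and the prescribed null pairs at the corners.

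The diffeomorphisms
\[
\varphi_b(u,x)=\varphi_0\big(u,\psi_0^{-1}\psi_{ub}(x)\big)
\]
have the right values at $u=0$ and $u=1$. Parallel transport of $\fr_0$ along the curves $t\mapsto\varphi_{tb}(u,x)$ gives framings $\fr_b$ covering them. Pulled back by $\fr_b$, the prescribed null pair on $S_i$ becomes a family of null pairs in $\mathbb R^{1,1}\oplus TS$ that is the standard pair for $b=0$. The null pairs form the homogeneous space $SO_0(N-1,1)/SO(n)$. Lifting along the rays of the ball, with any connection on the corresponding principal $SO(n)$-bundle, gives a smooth family $g_{i,b}$ of Lorentz gauge transformations over $S$, with $g_{i,0}=1$, that takes the standard pair to this family. The framings
\[
\fr_b\circ g_{0,(1-u)b}\circ g_{1,ub}
\]
are as required.

In particular paths lift, so the image is a union of connected components of $T^*_+\Q$. The fibres of $T^*_+\Q\to\Q$ are convex and non-empty, so the image has the stated form.

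(iii) We use the free data of Proposition \ref{prop:free}. An automorphism $g$ that covers the identity on $S_0$ replaces $\fr$ by $g\circ\fr$ and leaves the other data unchanged. By \eqref{e:connection}, the second operation in Definition \ref{def:gauge} is precisely a change of $\uK$.

By Lemma \ref{lem:change}, two points have the same image if and only if they have the same tuple \eqref{e:tuple}. This means that they differ only in $\uK$ and in their framings $\fr$ and $\bar\fr$, and that these have the same $\psi$ and the same null pairs at the corners. The last condition says exactly that $\bar\fr\circ\fr^{-1}$ is an automorphism of the kind allowed in Definition \ref{def:gauge}. The same argument, applied to first variations, identifies $\ker d\Phi$ with the infinitesimal gauge transformations.

By (ii) the differential $d\Phi$ is surjective. Since $\Omega$ is weakly non-degenerate, (i) gives $\ker\varpi=\ker d\Phi$.

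(iv) If $g$ covers $f$, the canonical ruling of the transformed fields is $f\circ\varphi\circ(\mathrm{id}\times f_0^{-1})$. Hence $\tg$, $Q$, $P$, $\A$, $\rho_0$, $\rho_1$ and $j$ are pushed forward by $f_0$, the null pairs are pushed forward by $g$, and $\psi$ becomes $f_1\psi f_0^{-1}$. The auxiliary metric $\bar q$ does not enter $\Phi$. The resulting map of $T^*_+\Q$ is the cotangent lift of \eqref{e:action}.
\end{proof}

\begin{remark}
The symmetric pair $(Q,P)$ carries as much information as one path $\tg$, that is, $N(N-3)/2$ functions on $\Sigma$. This is the count of \cite{CCT21}. The traceless part of $\uK$ is the space denoted there by $\mathcal K$. By (iii), the only degenerate direction besides this one and the automorphisms is the initial value of $\ut$. So on a segment there are no further zero modes among the gauge directions. The points with a Killing symmetry, such as stationary horizons, are regular points of $\underline\C$.
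\end{remark}

\begin{remark}
The fibres of $T^*_+\Q'\to\Q'$ form a global real polarization of $\underline\C$. By (iv) it is preserved by the Lorentz transformations and diffeomorphisms of the corners, and their charges are linear in the momenta. They therefore act as first order operators on wave functionals on $\Q'$. We do not construct a Hilbert space of such functionals here.
\end{remark}

\section{Two intersecting lightlike boundaries}\label{sec:double}

Let $\Sigma_L$ and $\Sigma_R$ be two copies of $I\times S$ glued along $S_0$. Denote their other ends by $S_L$ and $S_R$, and let $\V$ be a bundle over the union. Let $\C_\vee$ be the space of pairs $(e_a,\omega_a)$, $a=L,R$, such that:
\begin{itemize}
\item each pair is lightlike and solves \eqref{e:constraints} on $\Sigma_a$;
\item the two pairs have the same pullback to $S_0$;
\item $\ell_L$ and $\ell_R$ point along the two different null normals of $S_0$.
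\end{itemize}
Accordingly, the orientation convention for $e$ is reversed on $\Sigma_R$. These are the fields induced on the two lightlike hypersurfaces that leave a spacelike surface towards the future. For $N=4$ they are the data of Sachs, which determine a vacuum solution near $S_0$ between the two hypersurfaces \cite{Sac62,Ren90}.

The one-form is $\alpha=\alpha_L+\alpha_R$, with each term given by \eqref{e:alphatrace}. Gauge equivalence is as in Definition \ref{def:gauge}, with $S_L\cup S_R$ in place of $\partial\Sigma$. In particular, no condition is put on automorphisms over $S_0$ beyond agreement of the two sheets.

Let $\mathcal N_a$ be the space of future null sections over $S_a$. The configuration space is now
\[
\Q_\vee=\mathcal R\times C^\infty(S)\times\mathcal N_L\times\mathcal N_R\times\Diff(S),
\]
with points $(Q,\beta,\ell_L,\ell_R,\psi)$ and canonical one-form
\[
\Theta_\vee=\int_S\Big(\int_0^1\ip P{\delta Q}\,ds+\rho_0\,\delta\beta+j(\psi_*^{-1}\delta\psi)\Big)+\sum_{a=L,R}\int_{S_a}p_a(\delta\ell_a).
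\]
No symmetry is imposed on $Q$ and $P$. Let $T^*_+\Q_\vee$ be the open subset on which $\rho_0>0$ and $p_a(\ell_a)<0$.

\begin{theorem}\label{thm:double}
There is a smooth map $\Phi_\vee\colon\C_\vee\to T^*_+\Q_\vee$ such that
\[
\alpha=\Phi_\vee^*\Theta_\vee+\frac1n\,\delta\big(|S_L|+|S_R|-2|S_0|\big).
\]
It has properties (i)--(iii) of Theorem \ref{thm:main}, and so it identifies the reduced phase space symplectically with $T^*_+\Q'_\vee$ for a union $\Q'_\vee$ of components of $\Q_\vee$. The momenta $\rho_0$ and $-p_a(\ell_a)$ are the area densities of $S_0$ and $S_a$. In the rulings with $\tm=0$, the area densities $\rho_L,\rho_R$ of the two sheets satisfy
\begin{equation}\label{e:virasoro}
-\rho_L''(s)=\frac{|P+\rho_0Q'|^2(s)}{4\rho_0},\qquad -\rho_R''(s)=\frac{|P-\rho_0Q'|^2(1-s)}{4\rho_0}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Rulings and matching.} The proof of Lemma \ref{lem:ruling} gives unique rulings with $\tm_a=0$, $\varphi_L(1,x)=(1,x)$ and $\varphi_R(0,x)=\varphi_L(0,x)$. Define $\psi$ by $\varphi_R(1,x)=(1,\psi(x))$, and let $j=-\rho_Rw_R|_{u=1}$.

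At $u=0$ put $\nu=-\eta(\ell_L,\ell_R)>0$, so that $k_L=\ell_R/\nu$ and $k_R=\ell_L/\nu$. The coframes agree on $S_0$ if and only if $E_L=E_R$ and $q_L=q_R$ at $u=0$. Since $\tg(1)=\gamma(0)$, the second condition is
\[
\rho_L(0)=\rho_R(0)=:\rho_0,\qquad \tg_L(1)=\tg_R(1).
\]
By \eqref{e:connection}, the connections then agree on $S_0$ if and only if
\begin{equation}\label{e:match}
w_L+w_R=d\log\nu,\qquad \uK_L=K_R/\nu,\qquad \uK_R=K_L/\nu\qquad\text{at }u=0 .
\end{equation}

\emph{Free data.} As in Proposition \ref{prop:free}, $\C_\vee$ is freely parametrized by:
\begin{itemize}
\item two framings, with $\varphi_L(1,x)=(1,x)$, for which $\varphi$ and $E$ agree at $u=0$;
\item two paths $\tg_L,\tg_R$ with the same endpoint at $u=1$;
\item three positive densities $\rho_0$, $\rho_L(1)$, $\rho_R(1)$, and the covector density $j$;
\item the traceless parts of $\uK_L$ and $\uK_R$, with the initial values required by \eqref{e:match}.
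\end{itemize}
Indeed, \eqref{e:rho} and Proposition \ref{prop:decouple} give $q_a$ and $\kappa_a$. Equation \eqref{e:dam} gives $w_R$ from $j$, and then $w_L$ from its initial value in \eqref{e:match}. Equation \eqref{e:cross} gives $\ut_a$ from its initial value in \eqref{e:match}.

\emph{The map.} Apply Proposition \ref{prop:cauchy} to $(\tg_L,\tg_R)$ and set
\[
P=\rho_0V,\qquad \beta=\log\nu-\A .
\]
On $S_L$ and $S_R$ define $(\ell_a,p_a)$ in the same way as $(\ell_1,p_1)$ in \eqref{e:Phi}. As in Lemma \ref{lem:change}, this identifies $T^*_+\Q_\vee$ with the space of tuples consisting of $\tg_L$, $\tg_R$, the three densities, $j$, $\psi$, $\nu$ and the null pairs on $S_L\cup S_R$. Equation \eqref{e:virasoro} follows from \eqref{e:dec2} and \eqref{e:cau2}.

\emph{The one-form.} Add the two copies of \eqref{e:potential}. By \eqref{e:dec1} and \eqref{e:cau1}, the integrals along the generators give $\int_0^1\ip P{\delta Q}\,ds-\rho_0\,\delta\A$. At $u=0$ the vector field $\xi$ is tangent to $S_0$ and is the same for both sheets, hence so is $\nabla_\delta$. The two corner terms there add up to
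\[
-\frac{\rho_0}\nu\Big(\eta(\ell_R,\nabla_\delta\ell_L)+\eta(\ell_L,\nabla_\delta\ell_R)\Big)=\rho_0\,\delta\log\nu .
\]
The terms at $u=1$ are computed as in Theorem \ref{thm:offshell}, with $\xi=0$ on $S_L$. This proves the formula for $\alpha$, and with it (i).

\emph{Lifting and fibres.} For (ii), keep $\varphi_L$ fixed and deform $\varphi_R$ as in the proof of Theorem \ref{thm:main}, which does not change it at $u=0$. Correct both framings at $u=1$ as in that proof. At $u=0$, correct the framing of $\Sigma_R$ by the boost that produces the prescribed $\nu$. To the traceless part of $\uK_a$ add a tensor independent of $u$ that restores \eqref{e:match}, and project it with respect to the new metric.

For (iii), two points with the same image differ only in their framings and in $\uK_a$. They have the same $\nu$, so the two maps $\bar\fr_a\circ\fr_a^{-1}$ agree over $S_0$ and define an automorphism over $\Sigma_L\cup\Sigma_R$. The rest of the argument is unchanged.
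\end{proof}

\begin{remark}
The right-hand sides of \eqref{e:virasoro} are the two null components of the stress tensor of the $SL(n)/SO(n)$ sigma model on flat two-dimensional space, with coupling set by $\rho_0$ and with Cauchy data $(Q,P)$. So, as a Hamiltonian space, the gravitational field on two intersecting lightlike hypersurfaces consists of corner variables and one such sigma model for each point of $S$. The map to these variables is non-local along the generators, but $Q$ and $P$ at a point of $S$ depend only on $q$ and $\kappa$ along the two generators labelled by that point.
\end{remark}

\appendix

\section{Linearized theory}\label{sec:linear}

Write the fixed metric on $S$ as $\bar q=\bar\rho^{2/n}\bar\gamma$. Let $\mathcal L$ be the vector space of smooth paths $\phi$, parametrized by $I$, of traceless symmetric tensors $\phi\in T_{\bar\gamma}\mathcal X$. We equip it with the constant two-form
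\[
\varpi_{\rm lin}=\delta\int_S\int_0^1\bar\rho\,\ip{\phi'}{\delta\phi}\,du .
\]
This comes from the quadratic part of $\rho\ip{\gamma'}{\delta\gamma}$ in \eqref{e:potential} around $q=\bar q$. It is the symplectic form of $N(N-3)/2$ free fields on a lightlike segment, of the type introduced by Ashtekar and Streubel \cite{AS81}. Since $\mathcal R^{\rm sym}$ is connected, we can write $\Q'=\mathcal R^{\rm sym}\times\Q'_\partial$.

\begin{corollary}\label{cor:linear}
The reduced phase space of the full theory is globally symplectomorphic to the product
\[
(\mathcal L,\varpi_{\rm lin})\times T^*_+\Q'_\partial .
\]
The radiative factor has global Darboux coordinates whose smeared components have complete Hamiltonian flows.
\end{corollary}

\begin{proof}
Write $Q=\exp_{\bar\gamma}\mathsf x$, and let $\mathsf p$ be the image of $P$ under the adjoint of $d\exp_{\bar\gamma}$. Then $(\mathsf x,\mathsf p)$ ranges over all symmetric pairs in a vector space, and $\ip P{\delta Q}=\ip{\mathsf p}{\delta\mathsf x}$. These are the Darboux coordinates. The Hamiltonian flows of their smeared components are translations.

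Now apply Proposition \ref{prop:cauchy} to the Euclidean space $T_{\bar\gamma}\mathcal X$, with $\gamma_L=\gamma_R=\phi$. The solution is $Z=\phi(v)+\phi(1-u)-\phi(1)$. Hence
\[
\mathsf x(s)=\phi(s)+\phi(1-s)-\phi(1),\qquad \mathsf p(s)=\tfrac12\bar\rho\,\big(\phi'(s)+\phi'(1-s)\big)
\]
is a linear isomorphism from $\mathcal L$ onto the symmetric pairs. By \eqref{e:cau1} it is symplectic.
\end{proof}

\section{Long Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:wave}]
In the coordinates of $\mathbb R^d$, equation \eqref{e:wave} has the form $Z_{uv}=F(u,v,Z,Z_u,Z_v)$ with $F$ smooth. In the cases (a), (b), (c), (d) we define, respectively,
\[
\tau=u+v,\qquad \tau=2-u-v,\qquad \tau=1+u-v,\qquad \tau=v-u .
\]
Let $\Delta_T=\Delta\cap\{\tau\le T\}$. On $\Delta_0$ the data determine $(Z,Z_u,Z_v)$. We allow the data and $\rho$ to depend smoothly on a parameter in a compact ball.

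\emph{Step 1: a priori bound.} We claim that there is a compact set $\mathsf K$, independent of $T$ and of the parameter, that contains the values of $(Z,Z_u,Z_v)$ for every smooth solution on $\Delta_T$.

Put $a=\sqrt\rho\,|Z_u|$, $b=\sqrt\rho\,|Z_v|$ and $C=\max|\rho'/2\rho|$. By \eqref{e:transport}, $b$ depends only on $v$. Since $D_v(\sqrt\rho Z_u)=-(\rho'/2\rho)\sqrt\rho Z_v$, we have
\begin{equation}\label{e:apriori}
|a(u,v_2)-a(u,v_1)|\le C\int_{v_1}^{v_2}b(v)\,dv\qquad (v_1\le v_2).
\end{equation}
In case (a), $b$ is given by the data and $a(u,u)=b(u)$, so \eqref{e:apriori} bounds $a$. In case (b), $a(\cdot,1)$ is given by the data and
\[
b(s)=a(s,s)\le a(s,1)+C\int_s^1b(v)\,dv .
\]
Gr\"onwall's inequality bounds $b$, and then \eqref{e:apriori} bounds $a$. In cases (c) and (d) we have $C=0$, so $a$ depends only on $u$, and both $a$ and $b$ are given by the data. In each case the segments used lie in $\Delta_T$.

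The set $\Delta_T$ is convex and $Z$ is prescribed on $\Delta_0$. Hence $Z$ stays in a fixed closed ball of $X$, which is compact by completeness. The claim follows.

\emph{Step 2: truncated problem.} Suppose that $F$ has compact support. Write $U=(Z,A,B)$ and $f(u,v)=F(u,v,U(u,v))$. In case (a) consider the system
\begin{align*}
Z(u,v)&=Z(0,v)+\int_0^uA(u',v)\,du',\qquad B(u,v)=B(0,v)+\int_0^uf(u',v)\,du',\\
A(u,v)&=B(0,u)+\int_0^uf(u',u)\,du'+\int_u^vf(u,v')\,dv' .
\end{align*}
The terms outside the integrals are read from the data, with $A$ standing for $Z_u$ and $B$ for $Z_v$. Case (b) reduces to case (a) by the reflection $(u,v)\mapsto(1-v,1-u)$. In case (c), replace the last equation by
\[
A(u,v)=A(u,1)-\int_v^1f(u,v')\,dv' .
\]
In case (d), use
\begin{align*}
Z(u,v)&=Z(u,u)+\int_u^vB(u,v')\,dv',\qquad A(u,v)=A(u,u)+\int_u^vf(u,v')\,dv',\\
B(u,v)&=B(v,v)-\int_u^vf(u',v)\,du' .
\end{align*}
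A smooth solution of the differential problem solves the corresponding system. Conversely, a smooth solution of the system has $A_v=B_u=f$. In cases (a) and (c) it has $Z_u=A$, so $Z_v-B$ is independent of $u$, and it vanishes at $u=0$. In case (d) it has $Z_v=B$, so $Z_u-A$ is independent of $v$, and it vanishes on the diagonal. Thus it solves the differential problem.

Each integral is taken along a segment on which $\tau$ changes at unit rate and does not exceed $\tau(u,v)$. For the norm $\|U\|_\lambda=\sup\exp(-\lambda\tau)|U|$, each integral operator therefore has norm at most $1/\lambda$. Since $F$ is globally Lipschitz, the system is a contraction for large $\lambda$. It has a unique continuous solution, which is the uniform limit of smooth Picard iterates $U_p$.

We show by induction on $r$ that the derivatives of $U_p$ of order $r$, in $u$, $v$ and the parameter, are bounded uniformly in $p$. Differentiate the iteration $r$ times. A term in which a derivative falls on a limit of integration contains only derivatives of $U_p$ of order less than $r$. In the other terms, the derivatives of order $r$ occur linearly, under an integral and with bounded coefficients. Hence
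\[
\|\partial^rU_{p+1}\|_\lambda\le C_r+\frac{C_r'}\lambda\,\|\partial^rU_p\|_\lambda,
\]
with constants independent of $p$ and $\lambda$. Taking $\lambda\geq 2C_r'$ gives the bound. By the Arzel\`a--Ascoli theorem the limit is smooth in all variables.

\emph{Step 3: removing the truncation.} Multiply $F$ by a cutoff function equal to $1$ near $\mathsf K$, and let $U$ be the solution given by Step 2. Suppose that $U$ takes values in $\mathsf K$ on $\Delta_T$, as it does for $T=0$. By continuity it solves the original equation on $\Delta_{T'}$ for some $T'>T$, and by Step 1 it takes values in $\mathsf K$ there. The condition is also closed in $T$, so it holds on all of $\Delta$. This proves existence and smooth dependence. By Step 1 every smooth solution of the original problem solves the truncated one, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:constraints}]
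A bivector $a$ equals $k\wedge(a\ell)$ modulo $\bigwedge^2\ell^\perp$. The coframe takes values in $\ell^\perp$, which has rank $n+1$. For a bivector-valued one-form $a$ we therefore have $e^na=\pm k\,e^n(a\ell)$. For every endomorphism $B$ of $T\Sigma$, differentiating the determinant gives
\[
\frac1{n!}\,e^n(e\circ B)=(\tr B)\,\frac{e^{n+1}}{(n+1)!}.
\]
Since $k\,e^{n+1}/(n+1)!=\pm\rho\,du$, we obtain
\begin{equation}\label{e:traceformula}
\frac1{n!}\,e^na=\pm\rho\,(\Tr a)\,du,
\end{equation}
with a sign that depends only on $N$ and on the orientation conventions. This proves \eqref{e:alphatrace}.

Write $F=F_\omega$. From \eqref{e:connection},
\[
F(\partial_i,\partial_u)\ell=\big(\partial_i\kappa-w_i'-K_i{}^jw_j\big)\ell+\big(\kappa K_i{}^j-(K_i{}^j)'-K_i{}^mK_m{}^j\big)e_j ,
\]
and the component of $F(\partial_j,\partial_i)\ell$ along $e_m$ is
\[
w_iK_j{}^m-w_jK_i{}^m+\D_jK_i{}^m-\D_iK_j{}^m .
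\]
Taking traces,
\[
\Pi_u=\rho\big(\kappa\theta-\theta'-K_i{}^jK_j{}^i\big),\qquad
\Pi_i=\rho\big(w_i'+\theta w_i+\D_jK_i{}^j-\partial_i(\kappa+\theta)\big).
\]
Since $K_i{}^jK_j{}^i=\theta^2/n+|\gamma'|^2$ and $\rho''=\rho(\theta'+\theta^2)$, these are \eqref{e:ray} and \eqref{e:dam}.

The form $\mathcal E$ takes values in $\bigwedge^{N-1}\V$. It vanishes if and only if its products with $k$ and with all the vectors $e(\xi)$ vanish. We have $e(\xi)\,e^{n+1}=0$. We also have $e^nF=0$ for degree reasons, and contracting this with $\xi$ shows that $e(\xi)\,e^{n-1}F$ is a non-zero multiple of $e^n\iota_\xi F$. By \eqref{e:traceformula}, the equations $e(\xi)\,\mathcal E=0$ are equivalent to $\Pi=0$.

In $k\,\mathcal E$ only the component of $F$ in $\bigwedge^2\ell^\perp$ contributes. Regard this component, by means of $e$, as an endomorphism of $\bigwedge^2T\Sigma$. Then $k\,\mathcal E=0$ says that its trace equals $\Lambda$, with the usual sign convention for $\Lambda$. The trace is the sum of two terms. The first is the component of $F(\partial_u,\partial_i)k$ along $e_i$, summed over $i$. By \eqref{e:connection} it equals
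\[
\ut'+\kappa\ut+K^{ij}\uK_{ij}-|w|^2-\D_iw^i .
\]
The second is
\[
\tfrac12q^{im}q^{jp}\,\eta\big(F(\partial_i,\partial_j)e_p,e_m\big)=\tfrac12\mathrm{Scal}+\theta\ut-K^{ij}\uK_{ij}.
\]
Adding them gives \eqref{e:cross}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:potential}]
Let $t$ be the parameter of the family and write a dot for $\partial_t$. The connections $\omega_t$, together with the ordinary derivative in $t$, define a connection over $\mathbb R\times\Sigma$. Pull it back by $(t,u,x)\mapsto(t,\varphi_t(u,x))$, so that $\nabla_t=\nabla_\delta$. For a coordinate vector field $Y$ on $I\times S$,
\[
[\nabla_t,\nabla_Y]=\dot\omega(Y)+F_\omega(\xi,Y).
\]
Consequently
\begin{equation}\label{e:split}
\rho\Tr\dot\omega=\Pi(\xi)+\rho\Tr\big(Y\mapsto[\nabla_t,\nabla_Y]\big).
\end{equation}

Write $\nabla_t\ell=b\ell+c^ie_i$, so that $b=-\eta(k,\nabla_t\ell)$. Let $M_i{}^j$ be the component of $\nabla_te_i$ along $e_j$, so that $M_{ij}+M_{ji}=\dot q_{ij}$. By \eqref{e:connection}, the component of $[\nabla_t,\nabla_u]\ell$ along $\ell$ is
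\[
\dot\kappa-b'-c^iw_i .
\]
The component of $[\nabla_t,\nabla_i]\ell$ along $e_i$, summed over $i$, is
\[
c^iw_i+\dot\theta+\tfrac12K^{ij}\dot q_{ij}-b\theta-\D_ic^i .
\]
The last term of \eqref{e:split} is therefore
\[
\rho\big(\dot\kappa+\dot\theta+\tfrac12K^{ij}\dot q_{ij}\big)-(\rho b)'-\rho\,\D_ic^i .
\]
The divergence integrates to zero over $S$, and $-(\rho b)'$ gives the corner term of \eqref{e:potential}. Finally, $\tfrac12K^{ij}\dot q_{ij}=\theta\dot\rho/(n\rho)+\ip{\gamma'}{\dot\gamma}$, and hence
\[
\rho\big(\dot\kappa+\dot\theta+\tfrac12K^{ij}\dot q_{ij}\big)=\rho\dot\mu+\rho\ip{\gamma'}{\dot\gamma}+\tfrac1n\,\partial_t(\rho\theta).
\]
Since $\rho\theta=\rho'$, the last term integrates to $\frac1n\partial_t(|S_1|-|S_0|)$.
\end{proof}

\end{document}
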